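# A short elementary proof of the DeBiasio–Krueger theorem on monochromatic cycles in bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBiasio and Krueger proved a stability theorem, with exact bounds, for monochromatic paths and cycles in 2-coloured balanced bipartite graphs of minimum degree at least $(3/4+\gamma)n$. We give a short proof from first principles. Two exchange arguments on a longest cycle replace the regularity lemma and connected matchings. One step, repeated three times, replaces the analysis of the extremal case. The proof also widens the range of parameters and gives a polynomial bound on the order of the graph.

## 1. Introduction

Gyárfás and Lehel [6] and Faudree and Schelp [5] proved that every red–blue colouring of $K_{n,n}$ has a monochromatic path on $2\lceil n/2\rceil$ vertices. DeBiasio and Krueger [4] proved a stability version for graphs of large minimum degree.

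Following [4], call a colouring of a bipartite graph with $n$ vertices on each side **$\eta$-extremal** if, for a suitable naming $X,Y$ of the sides, there are $X'\subseteq X$ and a partition $\{Y_1,Y_2\}$ of $Y$ with
$$|X'|,|Y_1|,|Y_2|\ge(\tfrac12-\eta)n,\qquad e_{\rm red}(X',Y_1)\le\eta n^2,\qquad e_{\rm blue}(X',Y_2)\le\eta n^2 .$$
We prove their main theorem in the following form.

**Theorem 1.** *Let $0<6\eta\le\gamma\le 1/4$. There is $n_0$, bounded by a polynomial in $1/\eta$, such that the following holds. Let $G$ be a red–blue coloured bipartite graph with $n\ge n_0$ vertices on each side and minimum degree at least $(3/4+\gamma)n$. Then:*

*(a) $G$ has a monochromatic cycle on at least $(1+\eta)n$ vertices, or the colouring is $\eta$-extremal;*

*(b) $G$ has a monochromatic path on at least $2\lceil n/2\rceil$ vertices and a monochromatic cycle on at least $2\lfloor n/2\rfloor$ vertices.*

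The 2018 preprint of [4] assumes $64\sqrt\eta<\gamma$. The journal version, as quoted in [12], assumes $32\eta^{1/4}<\gamma$. Each condition implies $6\eta\le\gamma$.

Those statements also allow $\eta=0$. Part (b) does not involve $\eta$, and for even $n$ it implies (a) with $\eta=0$. For odd $n$, (a) is false with $\eta=0$: no colouring is $0$-extremal, and [4, Section 2] gives a colouring of $K_{n,n}$ with no monochromatic cycle longer than $n-1$. So nothing is lost by taking $\eta>0$.

The same method gives the second theorem of [4].

**Theorem 2.** *Let $f(\delta)=\delta$ for $0<\delta\le2/3$ and $f(\delta)=\min\{4\delta-2,1\}$ for $2/3<\delta\le1$. For every $\varepsilon>0$ and all large $n$, every red–blue coloured bipartite graph with $n$ vertices on each side and minimum degree at least $\delta n$ has a monochromatic cycle on at least $(f(\delta)-\varepsilon)n$ vertices.*

**Previous work.** The proof in [4] is, to my knowledge, the only earlier one. It combines the regularity lemma, Łuczak's connected matching method [7], and a stability theorem for connected matchings. It then treats extremal colourings by a case analysis that uses theorems of Erdős–Gallai, Berge, Menger and König.

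Later work covers related settings. Yan and Peng [11] found the exact bipartite Ramsey numbers of even cycles. Balogh, Kostochka, Lavrov and Liu [1] treated complete multipartite graphs. Zhang and Peng [12] proved an asymptotic off-diagonal result under a minimum degree condition. The last two papers also use regularity and connected matchings.

**What is new.** Our proof of Theorem 1 (Sections 2–5) uses no external theorem. It has three steps.

1. A longest-cycle argument shows that, after few edge deletions, every monochromatic component has a weak kind of vertex cover (Lemma 4).
2. These weak covers force two sets of size about $n/2$ between which one colour is absent (Lemma 6).
3. We try to build a long cycle on these two sets (Corollary 8). One failure gives (a), and three successive failures give (b).

The linear range $\eta\le\gamma/6$ and the polynomial bound on $n_0$ are by-products.

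**Credit.** The exchanges in Lemma 4 are in the classical style of [3]. Its statement is in the spirit of the "hyperstability" theorems of Pokrovskiy [9] and of Christoph, Müyesser and Wigderson [2], which use regularity. The connectivity arguments in Lemma 6 and the count in Lemma 9(i) adapt ideas that [4] applies to vertex covers. Lemma 7 is a bipartite variant of a theorem of Pósa [10], proved by Ore's reversal argument [8].

**Conventions.** All graphs are bipartite with sides $X,Y$. Unless stated otherwise, each side has $n$ vertices. A *coloured graph* is the union of a red graph and a blue graph on the same vertex set; as in [4], an edge may have both colours. The *defect* of a graph is the largest number of non-neighbours that a vertex has on the opposite side. A *pair* $(U,W)$ consists of two vertex sets on opposite sides, in either order.

## 2. Graphs without long cycles

**Fact 3.** *Let $q\ge1$. A bipartite graph with $N$ vertices in total and no cycle longer than $2q$ has at most $qN$ edges.*

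*Proof.* Otherwise, repeatedly deleting vertices of degree at most $q$ leaves a nonempty subgraph of minimum degree greater than $q$. An end of a longest path in this subgraph has all its neighbours on the path, at odd distances along it. The farthest one closes a cycle longer than $2q$. ∎

For real $k>0$, call a graph **$k$-thin** if each component $D$ has vertex sets $S\subseteq T\subseteq V(D)$ such that
$$|S|<k,\qquad |T\cap X|<k,\qquad |T\cap Y|<k,$$
and every edge of $D$ meets $S$ or lies inside $T$. Subgraphs of $k$-thin graphs are $k$-thin.

**Lemma 4.** *A graph with no cycle of length at least $2k$ can be made $k$-thin by deleting $O(n^{7/4})$ edges.*

*Proof.* Put $s=\lceil\sqrt n\,\rceil$. We work in rounds, each of which deletes some edges and sets some vertices aside.

Suppose that a longest cycle $C=x_1y_1\cdots x_jy_j$ of the remaining graph has length at least $n^{3/4}$. Then $s\le 2j<2k$. Let $T=V(C)$, and call the other remaining vertices *outer*. Let $Z$ be the set of outer vertices with more than $2s$ neighbours in $T$. For each $i$, put into $S$ whichever of $x_i,y_i$ has more outer neighbours, breaking ties arbitrarily. We delete three sets of edges.

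*(E1) Edges between $T$ and outer vertices not in $Z$.* There are at most $4ns$ of these.

*(E2) Edges with both ends outer and at least one end in $Z$.* We claim that no path of outer vertices contains $s$ vertices of $Z$. Suppose that $z_1,\dots,z_s\in Z$ lie in this order on such a path. Label $C$ cyclically by $\mathbb Z_{2j}$. The shifted sets $(N(z_i)\cap T)+i$ have total size greater than $2s^2\ge 2j$, so two of them meet. Hence, for some $i<l$, a neighbour of $z_i$ and a neighbour of $z_l$ are the ends of an arc of $C$ with $l-i$ edges. Replace this arc by the detour along the path from $z_i$ to $z_l$. The detour has at least $l-i+2$ edges, so we get a longer cycle. This proves the claim.

A path on $2s$ vertices made of (E2) edges would contain $s$ vertices of $Z$. So there is no such path, and by Fact 3 there are at most $2ns$ edges of type (E2).

*(E3) Edges between $T\setminus S$ and outer vertices.* Let $p_i$ and $q_i$ be the numbers of outer neighbours of $x_i$ and $y_i$. For outer vertices $u,v$, there is at most one $i$ for which both $ux_i$ and $vy_i$ are edges. Indeed, given two such indices $i,l$, replacing the edges $x_iy_i$ and $x_ly_l$ by the paths $x_iux_l$ and $y_ivy_l$ gives a longer cycle. Thus $\sum_i p_iq_i\le n^2$. By Cauchy–Schwarz, the number of (E3) edges is
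$$\sum_i\min\{p_i,q_i\}\le\sum_i\sqrt{p_iq_i}\le n\sqrt j\le ns .$$

After these deletions no edge leaves $T\cup Z$, and every edge within $T\cup Z$ meets $S$ or lies inside $T$. Since $|S|=|T\cap X|=|T\cap Y|=j<k$, the graph on $T\cup Z$ is $k$-thin. Set it aside.

There are at most $2n^{1/4}$ rounds, each deleting at most $7ns$ edges. At the end no cycle of length at least $n^{3/4}$ remains. By Fact 3 at most $2n^{7/4}$ edges remain, and we delete them. ∎

**Corollary 5.** *Let $n$ be large, and let $G$ be a coloured graph with no monochromatic cycle of length at least $2k$. Then $G$ has a coloured subgraph $G'$ such that:*

- *both colours of $G'$ are $k$-thin;*
- *$G'$ has $n'$ vertices on each side, where $n-O(n^{7/8})\le n'\le n-2$;*
- *each vertex of $G'$ has lost at most $n^{7/8}$ of its red and blue edges to $V(G')$.*

*In particular, the defect of $G'$ exceeds that of $G$ by at most $n^{7/8}$.*

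*Proof.* Apply Lemma 4 to each colour. Only $O(n^{7/8})$ vertices lose more than $n^{7/8}$ edges in the two colours together. Delete them, and delete further vertices so that the sides have equal size at most $n-2$. ∎

## 3. A large pair in one colour

In this section $G$ is a coloured graph of defect at most $d$ in which both colours are $k$-thin.

A pair $(U,W)$ is a **red pair** if there is no blue edge between $U$ and $W$. Blue pairs are defined symmetrically, and a pair is **pure** if it is red or blue. We use the following observation for both colours.

> $(*)$ If $(U,W)$ is a red pair and $|W|>2d$, then $U$ lies in one red component. If also $|U|>d$, then $U\cup W$ lies in one red component.

Indeed, any two vertices of $U$ have a common neighbour in $W$. If $|U|>d$, every vertex of $W$ has a neighbour in $U$.

Consider a blue component with sides $X_1\subseteq X$ and $Y_1\subseteq Y$, and let $S\subseteq T$ be its sets from the definition of thinness. Write
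$$Q=X_1\setminus S,\qquad P=Y_1\setminus S,\qquad X_2=X\setminus X_1,\qquad Y_2=Y\setminus Y_1 .$$
These four sets partition $V(G)\setminus S$, and we have four red pairs:
$$(Q,\,Y\setminus T),\qquad (P,\,X\setminus T),\qquad (X_2,\,Y_1),\qquad (Y_2,\,X_1). \tag{1}$$
Note that $X\setminus T$ and $Y\setminus T$ each have more than $n-k$ vertices.

**Lemma 6.** *Suppose that $k<n$ and $n-k\ge2d$. Put $h=\min\{k,n-k\}$.*

*(i) If $k>n/2$, then some monochromatic component has more than $n-k$ vertices on one side.*

*(ii) If some monochromatic component has more than $n-k$ vertices on one side, then there is a pure pair $(U,W)$ with $|U|\ge h$ and $|W|>n-k$.*

*Proof.* (i) Here $n>4d$, so every vertex has more than $d$ neighbours in some colour. Thus we may assume that a blue component has $|Y_1|>d$. If $|X_1|>n-k$, we are done. Otherwise $|X_2|\ge k>n-k\ge2d$, and $(*)$ puts $Y_1\cup X_2$ in one red component.

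(ii) Suppose there is no such pair. By (1), every blue component has $|P|,|Q|<h$. The same holds in red, so
$$\text{every monochromatic component has fewer than } 2h+k\le 2n-k \text{ vertices.} \tag{2}$$

Now take a component, say blue, with $|X_1|>n-k$. The last pair in (1) gives $|Y_2|<h$, so $|Y_1|>n-h=\max\{k,n-k\}$. The third pair then gives $|X_2|<h$, so also $|X_1|>\max\{k,n-k\}$.

In each pair of (1), the second set therefore has more than $n-k\ge2d$ vertices. So each of $Q,P,X_2,Y_2$ has fewer than $h$ vertices and, by $(*)$, lies in one red component.

Together these four sets have more than $2n-k$ vertices. Hence any two of them have more than
$$2n-k-2h\ \ge\ n-k\ \ge\ \max\{h,2d\}$$
vertices in total. It follows that all four are nonempty, and that among any two of them one has more than $d$ vertices.

Consequently $G$ has an edge between $P$ and $X_2$, and an edge between $Q$ and $Y_2$. Both are red by (1). One of $P,Q$ has more than $d$ vertices; by symmetry, let it be $P$. Since $|X_1|>k$, there is a vertex $x\in X_1\setminus T\subseteq Q$. It has a neighbour in $P$, and this edge is red by (1).

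These three edges put all of $V(G)\setminus S$ in one red component, contradicting (2). ∎

## 4. Building cycles

A pair $(A,B)$ is a **$d$-block** of a graph $H$ if every vertex of either set is adjacent in $H$ to all but at most $d$ vertices of the other. In this section $m\ge2$ is an integer.

**Lemma 7.** *Let $(A,B)$ be a $d$-block of $H$. Let $F\subseteq H$ be a union of vertex-disjoint paths whose ends all lie in $A\cup B$. If $A\cup B\cup V(F)$ has at least $m$ vertices on each side and $m>2d+|V(F)|$, then $H$ has a cycle of length $2m$.*

*Proof.* Choose $m$ vertices on each side from $A\cup B\cup V(F)$, including all of $V(F)$. Arrange them in a cyclic order that alternates between the sides and contains each path of $F$ as an interval. This is possible because $|V(F)|\le m$, so each path of odd order can be padded with a spare vertex.

Call two consecutive nonadjacent vertices a *gap*. Take such an order $v_1,\dots,v_{2m}$ with the fewest gaps, and suppose that $v_{2m}v_1$ is a gap. Neither of these two vertices is interior to a path of $F$, so both lie in $A\cup B$.

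At most $|V(F)|$ of the $m$ sets $\{v_{2i-1},v_{2i}\}$ meet $F$. The others lie in $A\cup B$, so for all but at most $2d$ of them both $v_{2m}v_{2i-1}$ and $v_1v_{2i}$ are edges. Choose such an $i$, and reverse the segment $v_1,\dots,v_{2i-1}$. This keeps the paths of $F$ as intervals and reduces the number of gaps, a contradiction. So there is no gap. ∎

**Corollary 8.** *Let $(A,B)$ be a $d$-block of $H$ with $|A|,|B|\ge m-r$, where $r$ is a positive integer and $m>2d+6r$. Suppose that $H$ has no cycle of length $2m$. Then, after possibly exchanging the names $A$ and $B$:*

- *$|B|<m$, and*
- *on the side of $B$ there is a set $B'$ of $n-m+1$ vertices, disjoint from $B$, each with fewer than $2r$ neighbours in $A$.*

*Proof.* Suppose the conclusion fails for both namings. If $|B|<m$, then at least $(n-|B|)-(n-m)=m-|B|$ vertices outside $B$ have at least $2r$ neighbours in $A$. Take $m-|B|\le r$ of them. Greedily make them the centres of disjoint three-vertex paths with ends in $A$.

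If $|A|<m$, likewise find $m-|A|$ disjoint three-vertex paths with centres outside $A$ and ends in $B$. The two families are disjoint from each other and have at most $6r$ vertices in total. Lemma 7 now gives a cycle of length $2m$, a contradiction. ∎

## 5. Proof of Theorem 1

Fix $\gamma$ and $\eta$, and let $n$ be large. The defect of $G$ is at most $(1/4-\gamma)n$. Put
$$d=(1/4-\gamma/2)n .$$
A *red block* means a $d$-block of the red graph of $G$, and similarly for blue.

**Claim.** *Let $m$ be an integer with $(n-1)/2\le m\le(1+\gamma)n/2$. Suppose that $G$ has no monochromatic cycle of length at least $2m$. Then, after possibly exchanging the colours, there is a red block $(A,B)$ with*
$$|A|=|B|=n-m-o(n)\qquad\text{and}\qquad e_{\rm blue}(A,B)=o(n^2).$$

*Proof.* Take $G'$ from Corollary 5 with $k=m$. Its defect is at most $d$. Also $m>n'/2$ and $n'-m\ge 2d$. Lemma 6 gives a pure pair $(A,B)$ of $G'$, say red, which we trim so that $|A|=|B|=n'-m$. It is a red block of $G$, and in $G$ it spans at most $n\cdot n^{7/8}$ blue edges. ∎

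### Part (a)

Let $m=\lceil(1+\eta)n/2\rceil$, and suppose there is no monochromatic cycle of length at least $2m$. Take $(A,B)$ from the Claim, and put $r=m-|B|=\eta n+o(n)$. Since $6\eta\le\gamma$,
$$2d+6r\le n/2+o(n)<m .$$
So Corollary 8 applies to the red graph and gives a set $B'$. Name the sides so that $B,B'\subseteq Y$, and put
$$X'=A,\qquad Y_1=B',\qquad Y_2=Y\setminus B' .$$
Each of these sets has at least $(1-\eta)n/2-o(n)\ge(1/2-\eta)n$ vertices. Moreover $B\subseteq Y_2$ and $|Y_2\setminus B|=r-1$. Therefore
$$e_{\rm red}(X',Y_1)\le 2r(n-m+1)=\eta(1-\eta)n^2+o(n^2)\le\eta n^2,$$
$$e_{\rm blue}(X',Y_2)\le e_{\rm blue}(A,B)+r|A|\le\eta n^2/2+o(n^2)\le\eta n^2 .$$
So the colouring is $\eta$-extremal.

### Part (b)

Let $m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, and suppose there is no monochromatic cycle of length at least $2m$. It suffices to reach a contradiction when $2m\le n$, and to find a monochromatic path on $2m$ vertices when $2m=n+1$.

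Call a block *large* if both its sets have at least $n/2-o(n)$ vertices. The Claim provides a large block, say red.

**The switching step.** Given a large red block $(A,B)$, choose a positive integer $r=o(n)$ with $|A|,|B|\ge m-r$. Apply Corollary 8 to the red graph, exchanging the names $A$ and $B$ if necessary.

Each vertex of the resulting set $B'$ has fewer than $2r\le\gamma n/2$ red neighbours in $A$. Hence at most $4r/\gamma=o(n)$ vertices of $A$ have more than $\gamma n/2$ red neighbours in $B'$. Remove them from $A$ to obtain $A'$. Since $(1/4-\gamma)n+\gamma n/2=d$, the pair $(A',B')$ is a large blue block. The same step turns a large blue block into a large red block.

Thus a switch changes the colour and shrinks one set. It replaces the other set, which had fewer than $m$ vertices, by a disjoint set of $n-m+1$ vertices. As $n-m+1\ge m$, the next switch cannot replace this new set. So successive switches replace sets on alternate sides.

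**Three switches.** Name the sides so that the first switch replaces the set in $Y$. Three switches give large blocks
$$(A_1,B_1)\ \text{blue},\qquad (A_2,B_2)\ \text{red},\qquad (A_3,B_3)\ \text{blue},$$
with $A_i\subseteq X$ and $B_i\subseteq Y$. They satisfy $A_3\subseteq A_2\subseteq X\setminus A_1$ and $|B_1|=|B_3|=n-m+1$. Hence
$$A_1\cap A_3=\emptyset\qquad\text{and}\qquad |B_1\cap B_3|\ge n-2m+2 .$$

Choose a positive integer $t=o(n)$ with $|A_1|+t\ge m$. Any two vertices of $B_3$ have at least $|A_3|-2d>t$ common blue neighbours in $A_3$. So any distinct $y_0,\dots,y_t\in B_3$ can be joined greedily into a blue path
$$F=y_0x_1y_1\cdots x_ty_t\qquad\text{with } x_1,\dots,x_t\in A_3 .$$
The set $A_1\cup B_1\cup\{x_1,\dots,x_t\}$ has at least $m$ vertices on each side, and $m>2d+|V(F)|$.

If $2m\le n$, choose both $y_0$ and $y_t$ in $B_1\cap B_3$. Lemma 7, applied to $(A_1,B_1)$ and $F$, gives a blue cycle of length $2m$. This is the required contradiction.

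If $2m=n+1$, choose $y_0\in B_1\cap B_3$. Replace the last vertex of $F$ by any $y\in B_1\setminus V(F)$, adding the edge $x_ty$ to the blue graph if it is missing. Lemma 7 gives a cycle of length $2m$ in which all edges but at most one are blue edges of $G$. It contains a blue path on $2m$ vertices.

**The size of $n_0$.** Corollary 5 has error $O(n^{7/8})$, and each switch multiplies the error by $O(1/\gamma)$. So every $o(n)$ above is $O(\gamma^{-3}n^{7/8})$, and every $o(n^2)$ is $O(n^{15/8})$. The inequalities that absorb these errors have slack $\Omega(\eta n)$ and $\Omega(\eta^2n^2)$ respectively. Hence $n_0$ can be taken polynomial in $1/\eta$. ∎

## 6. Proof of Theorem 2

This section is not needed for Theorem 1. We use the notation of Section 3.

**Lemma 9.** *Let $G$ be a coloured graph of defect at most $d$ in which both colours are $k$-thin.*

*(i) We have $2k>n-d$.*

*(ii) If $n/4\le d<n/3$, then $k>n-2d$.*

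*Proof.* (i) Fix a colour. Call a vertex *heavy* if it has degree at least $k$ in that colour, and *light* otherwise. In a component, a vertex outside $S$ has all its neighbours in $T$, so it is light.

If $X_1$ contains a heavy vertex, then $|Y_1|\ge k>|S|$, so $|Y_1\setminus S|>|S\cap X|$. In that case the light vertices of $Y_1$ outnumber the heavy vertices of $X_1$. The same holds with the sides exchanged. So every component has more light vertices than heavy ones.

Thus more than half of all vertices are light in each colour. Some vertex is light in both, which gives $n-d<2k$.

(ii) Suppose not. Increasing $k$, we may assume $k=n-2d$, so that $d<k\le2d$. We first note the following, for either colour.

> $(**)$ A red pair $(U,W)$ with $|U|,|W|\ge k$ and $|U|+|W|\ge n$ cannot lie in one red component.

Otherwise let $S,T$ belong to that red component, and pick $u\in U\setminus T$ and $w\in W\setminus T$. Their red neighbourhoods are disjoint subsets of $S$. Hence $|S|\ge(|W|-d)+(|U|-d)\ge k$, which is impossible.

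No monochromatic component has more than $2d=n-k$ vertices on one side. Indeed, Lemma 6(ii) would then give a pure pair with $|U|\ge k$ and $|W|>2d$, and $(*)$ would contradict $(**)$.

Choose the largest side of any monochromatic component; say it is the side $X_1$ of a blue component. Then $|X_1|\ge(n-d)/2>d$. If $|Y_2|>2d$, then $(*)$ puts $X_1\cup Y_2$ in one red component, which we have just excluded. Hence $k\le|Y_1|\le|X_1|\le2d$. It follows that
$$|X_1|\ge k,\qquad |Y_2|\ge k,\qquad |X_1|+|Y_2|\ge n .$$

Pick $x\in X_1\setminus T$. Its blue neighbours lie in $S\cap Y$. By the choice of $X_1$, it has at most $|X_1|$ red neighbours. So
$$n-d\le|X_1|+|S\cap Y|=|Q|+|S|<|Q|+k,$$
and therefore $|Q|>d$. Applying $(*)$ to $(Q,Y\setminus T)$ puts $Y_2\subseteq Y\setminus T$ in one red component. Since $|Y_2|>d$, every vertex of $X_1$ has a red neighbour in $Y_2$. The red pair $(X_1,Y_2)$ now contradicts $(**)$. ∎

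*Proof of Theorem 2.* We may assume $\varepsilon<f(\delta)$. Put $2k=(f(\delta)-\varepsilon)n$, and suppose there is no monochromatic cycle of length at least $2k$. Corollary 5 gives a graph $G'$ with $n'=n-o(n)$ vertices on each side, both colours $k$-thin, and defect at most $d'=(1-\delta)n+n^{7/8}$.

If $\delta\le2/3$, Lemma 9(i) gives $2k>\delta n-o(n)$. If $\delta>2/3$, apply Lemma 9(ii) with $d=\max\{d',n'/4\}<n'/3$. It gives
$$2k>2n'-4d=\min\{4\delta-2,1\}\,n-o(n).$$
Both conclusions contradict the choice of $k$. ∎

## References

1. J. Balogh, A. Kostochka, M. Lavrov and X. Liu, Long monochromatic paths and cycles in 2-edge-colored multipartite graphs, *Moscow J. Combin. Number Theory* 9 (2020); arXiv:1905.04657.
2. M. Christoph, A. Müyesser and Y. Wigderson, Robustness and hyperstability for the Erdős–Gallai theorem, arXiv:2607.02483.
3. V. Chvátal and P. Erdős, A note on Hamiltonian circuits, *Discrete Math.* 2 (1972), 111–113.
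4. L. DeBiasio and R. A. Krueger, Long monochromatic paths and cycles in 2-colored bipartite graphs, *Discrete Math.* 343 (2020); arXiv:1806.05119.
5. R. J. Faudree and R. H. Schelp, Path-path Ramsey-type numbers for the complete bipartite graph, *J. Combin. Theory Ser. B* 19 (1975), 161–173.
6. A. Gyárfás and J. Lehel, A Ramsey-type problem in directed and bipartite graphs, *Period. Math. Hungar.* 3 (1973), 299–304.
7. T. Łuczak, $R(C_n,C_n,C_n)\le(4+o(1))n$, *J. Combin. Theory Ser. B* 75 (1999), 174–187.
8. O. Ore, Note on Hamilton circuits, *Amer. Math. Monthly* 67 (1960), 55.
9. A. Pokrovskiy, Hyperstability in the Erdős–Sós conjecture, arXiv preprint, 2024.
10. L. Pósa, On the circuits of finite graphs, *Magyar Tud. Akad. Mat. Kutató Int. Közl.* 8 (1963), 355–361.
11. Z. Yan and Y. Peng, The bipartite Ramsey number $br(C_{2n},C_{2m})$, arXiv:2112.14960.
12. Y. Zhang and Y. Peng, Monochromatic cycles in 2-edge-colored bipartite graphs with large minimum degree, arXiv:2304.08003.
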